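\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\uB}{\underline{B}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Rigidity of half-integrable $GL(2)$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

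\begin{abstract}
We study $i$-integrable $GL(2)$-structures on $n$-dimensional manifolds. They include the half-integrable structures, a higher-dimensional counterpart of self-dual metrics, and the structures defined by ordinary differential equations, which depend on $2n-4$ functions of three variables. We prove that the $i$-integrable structures that do not come from such equations depend on at most two functions of one variable for $i=2$, on at most one for $i=3,4,5$, and only on finitely many constants for $i\geq6$. These bounds are attained. In particular, on a dense open set, a smooth half-integrable structure in dimension $n\geq12$ locally either comes from an equation or is real-analytic and belongs to one of finitely many finite-dimensional families. For $i\geq n/2+3$ only the first case occurs. The main tool is a twistor correspondence with rational curves tangent to rank-2 distributions.
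\end{abstract}

\maketitle

\section{Introduction}

A $GL(2)$-structure on a manifold $M$ of dimension $n=k+1$ identifies each tangent space, up to the action of $GL(2)$, with the space of binary forms of degree $k$. The forms with a root of multiplicity at least $n-i$ at a given point make up an $\alpha_i$-plane. The structure is \emph{$i$-integrable} if every such plane is tangent to a submanifold all of whose tangent spaces are $\alpha_i$-planes. These conditions become stronger as $i$ grows. The middle one, $i=n/2$, is called \emph{half-integrability}. Kry\'nski \cite{K2} introduced it as the analogue of self-duality and related it to the integrability of twistorial almost-complex structures.

The strongest conditions, $i=n-1$ and $i=n-2$, are equivalent. They hold exactly when $M$ is locally the solution space of a scalar ordinary differential equation (ODE) with vanishing W\"unschmann invariants, see \cite[Theorem 3.2]{K1} and \cite[Proposition 2.1]{K2}. We say that such structures are of \emph{ODE type}. They go back to Bryant's work on exotic holonomy \cite{B} and were developed in \cite{DT,GN,K1}. For other cone structures defined by ODEs see \cite{FrK}.

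Ferapontov and Kruglikov \cite{FK} showed that the structures of ODE type are governed by a dispersionless integrable hierarchy and depend on $2n-4$ functions of three variables, a count announced earlier by Bryant. To our knowledge, the generality of the weaker conditions $2\leq i\leq n-3$ has not been determined. This range contains half-integrability in every even dimension $n\geq6$. Smith \cite{S} obtained finiteness results for a different notion of integrability, which uses secant planes of the null cone instead of osculating ones.

The aim of this paper is to show that weakening the condition adds very few solutions. Our main result, Theorem \ref{thmMain}, says that the $i$-integrable structures which are not of ODE type depend on at most $s_i$ functions of \emph{one} variable, where
\begin{equation}\label{eqS}
s_2=2,\qquad s_3=s_4=s_5=1,\qquad s_i=0\quad\text{for } i\geq6.
\end{equation}
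The positive values are attained in dimension $n=i+3$. For $i\geq6$, and so for half-integrable structures in every dimension $n\geq12$, these structures are real-analytic on a dense open set and have finite-dimensional local moduli there (Theorem \ref{thmFinite}). In the half-integrable case there are at least $n-4$ moduli. We also show that the hierarchy of conditions stops just after the middle. Each step from $i$ to $i+1$ with $2\leq i\leq\min(n-3,\frac{n+1}2)$ is strict (Proposition \ref{propStrict}), whereas $i\geq\frac n2+3$ forces ODE type (Theorem \ref{thmCollapse}).

Section \ref{secPre} expresses integrability as a linear condition on the torsion. Section \ref{secAlg} analyses this condition and proves the collapse of the hierarchy. In Section \ref{secTw} we identify holomorphic $i$-integrable structures with moduli spaces of rational curves tangent to a rank-2 distribution. This follows the pattern of \cite{P,H,B}; such curves are studied from another viewpoint in \cite{HL}. Section \ref{secCan} constructs canonical operators along the curves, and Section \ref{secRig} contains the rigidity theorems. Their proof uses the finite-dimensionality of the symmetry algebra of a distribution with growth vector $(2,3,5,\ldots)$ \cite{T,Kr}.

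We do not list the finite-dimensional families. We also leave open whether the bound $s_5=1$ is attained for $n=10$, and, in general, whether the two steps with $\frac{n+1}2<i<\frac n2+3$ are strict.

\section{Preliminaries on integrable $GL(2)$-structures}\label{secPre}

Throughout, $n=k+1\geq5$. Unless stated otherwise, the computations apply to both smooth real and holomorphic structures. We regard the space $V=\mathcal H_k$ of binary forms as the space of polynomials of degree at most $k$ in $\lambda$, or as $H^0(\PP^1,\OO(k))$. A prime and $\partial$ both denote $\partial_\lambda$. The algebra $\gl(2)$ is spanned by $1$, $\partial$, $\lambda\partial$ and $\lambda^2\partial-k\lambda$. It consists of all operators $\alpha+\beta\partial$ preserving $V$.

Locally a $GL(2)$-structure is given by a $V$-valued coframe $\theta=\sum_{j=0}^k\lambda^j\omega_j$, which we use to identify tangent vectors with polynomials. At each point $T=d\theta$ is then a skew-symmetric map $V\times V\to V$. Modulo terms that will play no role, it is the torsion of an adapted connection.

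\begin{definition}
A skew-symmetric map $T\colon V\times V\to V$ \emph{satisfies $(I_c)$} if $T(u,v)$ vanishes to order $c-1$ at every point of $\PP^1$ at which $u$ and $v$ both vanish to order $c$.
\end{definition}

Here and below, vanishing to a given order means vanishing at least to that order. We shall work with skew-symmetric bidifferential operators $B(u,v)=\sum B_{pq}(\lambda)u^{(p)}v^{(q)}$. The coefficients $B^j_{pq}$ of $\partial^j\circ B$ satisfy
\begin{equation}\label{eqRec}
B^{j+1}_{pq}=\partial B^j_{pq}+B^j_{p-1,q}+B^j_{p,q-1}.
\end{equation}
Consider the condition
\begin{equation}\label{eqI}
B^j_{pq}=0\qquad\text{for } j\leq c-2,\quad c\leq p,q\leq r.
\end{equation}
A map $T$ is given by a unique operator with $p,q\leq k$, and $(I_c)$ is \eqref{eqI} with $r=k$. For a line bundle $L$ on a curve, let $\A_c$ be the sheaf of skew-symmetric operators $L\times L\to L$ satisfying \eqref{eqI} with $r=\infty$. This is a condition on orders of vanishing, so it is independent of the parameter and of the trivialization. The sheaf $\A_2$ consists of the operators in which every term contains $u$, $u'$, $v$ or $v'$. We write $\uB$ for the class of $B$ modulo $\A_2$. Its coefficients are the $B_{pq}$ with $p,q\geq2$, and they determine all $B^j_{pq}$ with $p,q\geq j+2$.

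\begin{lemma}\label{lemRec}
Assume \eqref{eqI}, where $2\leq c\leq r$.
\begin{enumerate}
\item Condition \eqref{eqI} holds with $c+1$ in place of $c$.
\item $B^j_{pq}=0$ whenever $j\leq c-2$, $j+2\leq p,q\leq r$ and $p+q\geq2c$.
\item For $c\geq3$, condition \eqref{eqI} holds with $c-1$ in place of $c$ if and only if $B^j_{c-1,c}=0$ for all $j\leq c-3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) is immediate from \eqref{eqRec}. For (2), let $p\leq q$ and use descending induction on $p$. The case $p\geq c$ is the assumption. If $p<c$ then $j\leq c-3$ and $q\geq c+1$, and all three terms on the right of
$$
B^j_{pq}=B^{j+1}_{p+1,q}-\partial B^j_{p+1,q}-B^j_{p+1,q-1}
$$
vanish by induction. Statement (3) follows from (2) with $p=c-1$.
\end{proof}

Let $P\to M$ be the $\PP^1$-bundle of null directions, with fibre coordinate $\lambda$. Put $\theta_j=\partial^j\theta$, and let $\partial_\lambda,e_0,\ldots,e_k$ be the frame on $P$ dual to $d\lambda,\theta_0,\ldots,\theta_k$. Then
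\begin{equation}\label{eqStr}
d\theta_j=d\lambda\wedge\theta_{j+1}+\sum_{p<q\leq k}T^j_{pq}\,\theta_p\wedge\theta_q.
\end{equation}

\begin{proposition}\label{propInt}
Let $2\leq i\leq n-2$ and $c=n-i$. A $GL(2)$-structure is $i$-integrable if and only if $T$ satisfies $(I_c)$ at each point. In this case $W=\ker\{\theta_0,\ldots,\theta_{c-1}\}$ is locally the preimage of a bracket-generating rank-2 distribution $\Delta$ under a submersion $\Gamma\colon P\to Y$, where $\dim Y=c+2$. The growth vector of $\Delta$ begins with $(2,3,5)$ exactly where $T^j_{c-1,c}\neq0$ for some $j\leq c-3$.
\end{proposition}
\begin{proof}
An $\alpha_i$-submanifold lifts to an integral manifold of $W$ whose tangent spaces are complementary to $\partial_\lambda$ in $W$. For $j\leq c-2$ the form $d\theta_j$ vanishes on this lift, and its contraction with $\partial_\lambda$ vanishes on $W$. Thus integrability gives $d\theta_j|_W=0$, which is $(I_c)$.

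Conversely, $(I_c)$ and its consequence $(I_{c+1})$ give, on $W$,
$$
d\theta_j=0\quad(j\leq c-2),\qquad d\theta_{c-1}=\Big(d\lambda+\sum_{p>c}T^{c-1}_{pc}\theta_p\Big)\wedge\theta_c.
$$
Hence the Cauchy characteristic distribution $F$ of $W$ is spanned by the fields $e_p-T^{c-1}_{pc}\partial_\lambda$ with $p>c$. Let $Y$ be its local leaf space and $\Delta=W/F$. The preimages of the integral curves of $\Delta$ transverse to $\Gamma_*\partial_\lambda$ project to the required $\alpha_i$-submanifolds. The remaining claims follow from \eqref{eqStr}, because $[\partial_\lambda,e_p]=-e_{p-1}$ and $\theta_j([e_c,e_{c-1}])=T^j_{c-1,c}$.
\end{proof}

In particular, a structure is of ODE type if and only if $(I_2)$ holds everywhere. A point at which $(I_2)$ fails will be called a \emph{non-ODE point}. Such points form an open set.

\section{Skew-symmetric operators on $\mathcal H_k$}\label{secAlg}

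This section is algebraic, and in the proofs we may work over $\C$.

\begin{lemma}\label{lemAlg}
If $c\geq3$ and $k\geq2c+5$, then $(I_c)$ implies $(I_2)$.
\end{lemma}
\begin{proof}
Both conditions define $SL(2)$-submodules of $\Lambda^2V^*\otimes V$. If they differ, there is a translation-invariant weight vector $T$ which satisfies $(I_c)$ but not $(I_2)$. It has constant coefficients, and its symbol $\tau=\sum T_{pq}\xi^p\eta^q$ is homogeneous of some degree $N$. Some monomial of $\tau$ has both exponents at least 2, so Lemma \ref{lemRec}(2) gives $a=2c-N\geq1$. Put $\zeta=\xi+\eta$. The symbol of $\partial^j\circ T$ is $\tau\zeta^j$.

The form $\tau\zeta^a$ has degree $2c$ and contains no monomial with both exponents at least $a+2$. For $a\leq c-2$ this is Lemma \ref{lemRec}(2), and otherwise it is trivial. Moreover, $\partial^{k+1}\circ T$ vanishes on $V\times V$. Therefore
$$
\begin{aligned}
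\tau\zeta^a&=G_1+G_2,&&\eta^{N-1}\mid G_1,\quad\xi^{N-1}\mid G_2,\\
\tau\zeta^{k+1}&=H_1+H_2,&&\eta^{k+1}\mid H_1,\quad\xi^{k+1}\mid H_2.
\end{aligned}
$$
Consider the forms $F_0=\tau\zeta^{k+1}$, $F_1=G_1\zeta^{k+1-a}$ and $F_2=H_1$, all of degree $N+k+1$.

We claim that they are linearly independent. Since $N\leq k$, the forms $H_1$ and $H_2$ are nonzero and not proportional. Suppose that $F_1$ lies in their span. If $F_1$ is not a multiple of $F_0$, then $\zeta^{k+1-a}$ divides $H_1$. This gives $N\geq k+1-a$, that is $2c\geq k+1$, which is false. If $F_1$ is a multiple of $F_0$, then $G_1$ and $G_2$ are multiples of $\tau\zeta^a$. Hence $\eta^{N-1}$ or $\xi^{N-1}$ divides $\tau$, and $T$ satisfies $(I_2)$. This proves the claim.

The Wronskian of $F_0,F_1,F_2$ is thus a nonzero form of degree $3(N+k-1)$. If two independent members of their span vanish at a point to orders $a_1$ and $a_2$, the Wronskian vanishes there to order $a_1+a_2-3$. Apply this to $F_1,F_2$ at $\eta=0$, to $F_0-F_1,F_0-F_2$ at $\xi=0$, and to $F_0,F_1$ at $\zeta=0$. We get
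$$
2(N+k-3)+(2k-a-1)\leq3(N+k-1).
$$
This says $k\leq N+a+4=2c+4$, a contradiction.
\end{proof}

\begin{theorem}\label{thmCollapse}
If $\frac n2+3\leq i<n$, then every $i$-integrable $GL(2)$-structure in dimension $n$ is of ODE type.
\end{theorem}
\begin{proof}
We may assume $c=n-i\geq3$. The inequality reads $k\geq2c+5$, so Proposition \ref{propInt} and Lemma \ref{lemAlg} apply.
\end{proof}

We shall also need the lemma for operators which are only defined modulo $\A_2$.

\begin{proposition}\label{propSheaf}
Let $c\geq3$, and let $L=\OO(k)$ on $\PP^1$ with $k\geq2c+5$. Then $\A_c/\A_2$ has no nonzero global holomorphic section.
\end{proposition}
\begin{proof}
Let $V_2\simeq\OO(-2)^{k-1}$ be the subbundle of $V\otimes\OO$ whose fibre at $\lambda$ consists of the polynomials with a double root there. By Lemma \ref{lemRec}(2), a section of $\A_c/\A_2$ has order less than $2c$, so it is a section of $\Lambda^2V_2^*\otimes L$. By Lemma \ref{lemAlg} it suffices to lift it to a section of $\Lambda^2V^*\otimes L$. By Serre duality, the obstruction lies in the dual of $H^0(E)$, where $E=(\Lambda^2V/\Lambda^2V_2)\otimes\OO(-k-2)$. Since $V/V_2\simeq\OO(k-1)^2$, there is an $SL(2)$-equivariant exact sequence
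$$
0\to\OO(-5)^{2k-2}\to E\to\OO(k-4)\to0.
$$
If $H^0(E)\neq0$, it maps isomorphically onto the irreducible module $H^0(\OO(k-4))$. The kernel of $H^0(E)\otimes\OO\to\OO(k-4)$ is then a sum of copies of $\OO(-1)$, and so it maps to zero in $E$. Hence the sequence splits equivariantly. At $\lambda=0$ the splitting is a line preserved by the stabilizer of $0$, and its weight shows that it is spanned by $1\wedge\lambda$. But $\lambda^2\partial-k\lambda$ sends $1\wedge\lambda$ to $(1-k)\,1\wedge\lambda^2$, which is not on this line. Thus $H^0(E)=0$.
\end{proof}

\begin{example}
Under a principal subalgebra, the split Lie algebra of type $G_2$ decomposes as $\mathfrak{sl}(2)\oplus\mathcal H_{10}$. The corresponding homogeneous space $M^{11}$ has an invariant $GL(2)$-structure. Modulo $\A_2$, its $T$ is a multiple of the fifth transvectant, an operator of order 5 with all six coefficients nonzero. The multiple is nonzero because $M^{11}$ is not a symmetric space. If $u$ and $v$ vanish to orders 3 and 4, the transvectant vanishes to order 2. So $(I_3)$ holds and $(I_2)$ fails. The structure is 8-integrable and not of ODE type. Hence the constant $3$ in Theorem \ref{thmCollapse} cannot be replaced by $\frac52$.
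\end{example}

\section{Rank-2 distributions and twistor theory}\label{secTw}

Let $\Delta$ be a rank-2 distribution on a manifold $Y$ of dimension $c+2\geq4$, and let $\gamma$ be an immersed integral curve. Choose a frame $Z_1,Z_2$ of $\Delta$ with $Z_1=\gamma'$ along $\gamma$. The curve is \emph{regular} if $Z_1$ and $\operatorname{ad}_{Z_1}^jZ_2$, $0\leq j\leq c$, span $TY$ along $\gamma$ (cf.~\cite{BH}). This is an open condition on a finite jet of $\gamma$.

For a regular curve, let $\vartheta$ be a nonzero covector field along $\gamma$ annihilating all these vectors except $\operatorname{ad}_{Z_1}^cZ_2$. Let $\vartheta_j$ be its $j$th Lie derivative along $Z_1$. Then $\vartheta_0,\ldots,\vartheta_{c-1}$ span the annihilator of $\Delta$, a property which determines $\vartheta$ up to a factor. The $\vartheta_j$ with $j\leq c-2$ also annihilate $[\Delta,\Delta]$. Denote by $L$ the line bundle $\gamma^*TY/\ker\vartheta$.

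A vector field $\xi$ along $\gamma$ is an infinitesimal variation through integral curves if and only if $\vartheta_j(\xi)'=\vartheta_{j+1}(\xi)$ for $j<c$. Equivalently,
\begin{equation}\label{eqU}
\vartheta_j(\xi)=u^{(j)}\quad(0\leq j\leq c),\qquad\text{where } u=\vartheta(\xi).
\end{equation}
So variations modulo reparametrization correspond to arbitrary sections $u$ of $L$. In Proposition \ref{propInt}, the fibres of $P$ are mapped to regular integral curves, with $\Gamma^*\vartheta=\theta$ and $L=\OO(k)$.

\begin{theorem}\label{thmTw}
Let $\Delta$ be holomorphic, and let $\gamma\colon\PP^1\to Y$ be a regular integral curve with $\deg L=k>c$. The integral rational curves near $\gamma$ form a manifold $M$ of dimension $k+1$, which carries a $(k+1-c)$-integrable $GL(2)$-structure. Every holomorphic $i$-integrable structure with $2\leq i\leq n-2$ arises locally in this way.
\end{theorem}
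\begin{proof}
By \eqref{eqU}, the normal bundle is $\mathcal N\simeq J^cL\simeq\OO(k-c)^{c+1}$, and $\gamma^*(TY/\Delta)\simeq J^{c-1}L$. Thus $\mathcal N$ and $\mathcal N'=\OO(-2)\otimes\gamma^*(TY/\Delta)$ have no first cohomology. All rational curves near $\gamma$ therefore form a manifold with tangent space $H^0(\mathcal N)$. The integral ones are the zeros of a section of a vector bundle with fibre $H^0(\mathcal N')$. The differential of this section is induced by the exact sequence of sheaves $0\to L\to\mathcal N\to\mathcal N'\to0$ given by \eqref{eqU}. It is surjective because $H^1(L)=0$.

Hence $M$ is smooth, and $T_\gamma M=H^0(L)$ defines a $GL(2)$-structure. By \eqref{eqU}, the evaluation map $P\to Y$ is a submersion and $W$ is the preimage of $\Delta$. Integrability follows as in Proposition \ref{propInt}.

Conversely, the foliation $F$ of an $i$-integrable structure is nowhere tangent to a given fibre of $P$. Cover this fibre by foliation charts in whose leaf spaces it embeds. The transition germs satisfy the cocycle condition, so the leaf spaces glue to a germ of $(Y,\Delta)$ along $\PP^1$. The map from the original manifold to the moduli space has differential $V\simeq H^0(L)$, and is a local isomorphism of $GL(2)$-structures.
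\end{proof}

The second paragraph of the proof is local along the curves. Suppose that an $n$-parameter family of regular integral curves, real or complex, has variations $u$ that span $V$ in a suitable parameter and trivialization. If $k>c$, the family defines an $(n-c)$-integrable structure. If $\Delta$ has growth $(2,3,5,\ldots)$, then $(I_{c-1})$ fails at each point of this structure.

\begin{proposition}\label{propStrict}
For $2\leq i\leq\min(n-3,\frac{n+1}2)$ there is a real-analytic $i$-integrable structure which is not $(i+1)$-integrable. For $i=n/2$ there are such structures with $n-4$ local moduli.
\end{proposition}
\begin{proof}
Let $c=n-i\geq3$, and assume first that $k\leq2c-1$. For $u,v\in V$ the polynomial $\varpi(u,v)=\sum_{p+q=2c-1}(-1)^pu^{(p)}v^{(q)}$ has zero derivative, so $\varpi$ is a skew-symmetric form on $V$. For $0\neq f\in V$ put
$$
[u,v]=\varpi(u,v)f+\varpi(f,v)u-\varpi(f,u)v.
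$$
This is a Lie bracket. Indeed, on $\ker\varpi(f,\cdot)$ it is two-step nilpotent with $f$ central. An element $u$ with $\varpi(f,u)=1$ acts there by $v\mapsto\varpi(u,v)f-v$, which sends $f$ to $-2f$ and is a derivation.

The Maurer--Cartan form of the Lie group defines a $GL(2)$-structure with $T=-[\cdot,\cdot]$. The polynomials vanishing to order $c$ at a point are isotropic for $\varpi$, so $(I_c)$ holds. On the other hand $T_{c-1,c}=\pm f\neq0$. For $k=2c-1$ this is a coefficient of top order in $\underline T$. So the $k$ roots of $f$, up to projective transformations, are invariants of the structure. They give $k-3=n-4$ moduli.

It remains to treat $k=2c$. Let $r=c-1$, and let $\Delta$ be the distribution of the Monge equation $z'=(y^{(r)})^2$ for functions $y(x),z(x)$. It has growth $(2,3,5,\ldots)$. Integrating the linearized equation by parts shows that a curve with $y^{(2r)}\neq0$ is regular, and that $du/dx=\pm2y^{(2r)}\delta y$. Take all solutions in which $y$ is the sum of $a/(x-x_0)$, $a\neq0$, and a polynomial of degree less than $2r$. They depend on $2r+3=n$ parameters. Their variations $u$ span the polynomials of degree at most $2r+2$ in $\lambda=1/(x-x_0)$.
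\end{proof}

\section{Canonical operators along integral curves}\label{secCan}

We now show that the essential part of $T$ is determined by $\Delta$ and a single curve.

Let $\Gamma(s,\lambda)$ be a family of regular integral curves, with $\vartheta$ chosen along each of them. For a coordinate field $\partial_a$ on the parameter space put $u_a=\vartheta(\partial_a\Gamma)$. A \emph{reference pair} consists of a local function $\sigma$ and a local vector field $Z$ on $Y$ with $d\sigma(\gamma')\neq0$ and $\vartheta(Z)\neq0$.

Suppose first that $\sigma\circ\Gamma=\lambda$ and $\vartheta(Z)=1$. Then $\vartheta$ is a function of a finite jet of the curve, and $\partial_a\Gamma$ is a differential operator applied to $u_a$. In coordinates on $Y$ we have $\partial_au_b-\partial_bu_a=(\partial_a\vartheta)(\partial_b\Gamma)-(\partial_b\vartheta)(\partial_a\Gamma)$. So this expression equals $B(u_a,u_b)$, where $B$ is a skew-symmetric bidifferential operator whose coefficients are functions of a jet of the curve. Consequently $\partial_a\uB=S(u_a)$ for a differential operator $S$ with coefficients of the same kind.

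For an arbitrary parameter and trivialization, the derivative at fixed $\sigma$ and fixed $\vartheta(Z)$ is $\partial_a-X_a$, where $X_a=\alpha_a+\beta_a\partial$ is a first-order operator. The two identities become
\begin{align}
(\partial_a-X_a)u_b-(\partial_b-X_b)u_a&=B(u_a,u_b),\label{eqB}\\
\partial_a\uB-X_a\cdot\uB&=S(u_a),\label{eqVarB}
\end{align}
where $(X\cdot B)(u,v)=XB(u,v)-B(Xu,v)-B(u,Xv)$. Let $R(u)=\mathsf a(u)+\mathsf b(u)\partial$, with $\mathsf a$ and $\mathsf b$ linear differential operators. The identities are preserved by the substitution
\begin{equation}\label{eqR}
X_a\mapsto X_a+R(u_a),\quad B(u,v)\mapsto B(u,v)-R(u)v+R(v)u,\quad S(u)\mapsto S(u)-R(u)\cdot\uB.
\end{equation}
A change of the reference pair acts by such a substitution.

\begin{lemma}\label{lemB}
The class $\uB$ is a well-defined section of $\A_c/\A_2$ along any regular integral curve. If the curve is a fibre of $P$, $c\geq3$ and $B\in\A_{c-1}$, then $T$ satisfies $(I_{c-1})$ at the corresponding point of $M$.
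\end{lemma}
\begin{proof}
The substitution \eqref{eqR} does not change $\uB$. Any two local sections of $L$ occur as $u_a,u_b$ in some family. If they vanish to order $c$ at a point, then $\partial_a\Gamma$ and $\partial_b\Gamma$ lie in $\Delta$ there. For $j\leq c-2$ the form $\Gamma^*\vartheta_j$ is a combination of pullbacks of forms annihilating $\Delta+[\Delta,\Delta]$. Hence its differential vanishes on $(\partial_a,\partial_b)$ at that point. This value is the $j$th derivative of $\partial_au_b-\partial_bu_a$, so $B\in\A_c$.

For the fibres of $P$, identity \eqref{eqB} reads $T(u_a,u_b)=B(u_a,u_b)+X_au_b-X_bu_a$. The last two terms lower the order of vanishing by at most one, which gives the second claim.
\end{proof}

From now on $c\geq3$ and $B\notin\A_{c-1}$. Let $m$ be the total order of $\uB$, and fix a nonzero coefficient $t=B_{p_0q_0}$ of $\uB$ with $p_0+q_0=m$. Lemma \ref{lemRec} gives $c+2\leq m\leq2c-1$. The coefficient $t$ is a section of $L^{-1}\otimes(T\gamma)^m$, and
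\begin{equation}\label{eqT}
X\cdot t=\beta t'-m\beta't-\alpha t.
\end{equation}
Away from its zeros, replacing $\vartheta$ by $t\vartheta$ makes $t=1$. We use this trivialization for the rest of the section, and consider only families in which the order $m$ is constant. Put $\Lambda_\beta=\beta\partial-m\beta'$. For linear operators $A_1,A_2$ write $(A_1\wedge A_2)(u,v)=A_1u\,A_2v-A_1v\,A_2u$.

\begin{proposition}\label{propNorm}
There is a unique substitution \eqref{eqR} after which
$$
S_{p_0q_0}=0,\qquad B_{01}=B_{02}=0,\qquad B_{1q}=0\quad(q\geq2).
$$
The resulting $B$ and $S$ depend only on $\Delta$ and the parametrized curve. The resulting $X_a$ is independent of the reference pair and equals $\Lambda_{\beta_a}$.
\end{proposition}
\begin{proof}
By \eqref{eqT}, the first condition determines $\mathsf a$ in terms of $\mathsf b$. Together with \eqref{eqVarB} it gives $X_a=\Lambda_{\beta_a}$. The remaining freedom is $R(u)=\Lambda_{\mathsf b(u)}$, with $\mathsf b=\sum b_q\partial^q$. It adds to $B$ the operator
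\begin{equation}\label{eqLie}
\partial\wedge\mathsf b-m\,(1\wedge\partial\circ\mathsf b).
\end{equation}
The conditions on $B_{1q}$, $B_{02}$ and $B_{01}$ determine in turn $b_q$ for $q\geq2$, then $b_1$, then $b_0$. These enter with the nonzero factors $1$, $-m$ and $-m-1$.
\end{proof}

We call the resulting objects \emph{canonical}. The next lemma says that they detect the parametrization of the curve.

\begin{lemma}\label{lemPhi}
There are a coefficient $\Phi$ of the canonical $B$ and linear differential operators $Q\neq0$ and $Q_1$, depending only on $\Delta$ and the parametrized curve, such that
\begin{equation}\label{eqPhi}
\partial_a\Phi=Q(\beta_a)+Q_1(u_a).
\end{equation}
\end{lemma}
\begin{proof}
Let $m\geq6$. By \eqref{eqVarB} it suffices to show that $\Lambda_\beta\cdot\uB\neq0$ for some $\beta$. Suppose not. Taking $\beta=1$ and $\beta=\lambda$, we see that $\uB$ has constant coefficients and is homogeneous of order $m$. Put $\phi_p=B(\lambda^p,\lambda^{m-p})(0)$ for $2\leq p\leq m-2$. For $j=1,2$ the choice $\beta=\lambda^{j+1}$ gives
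$$
\big(p-(j+1)m\big)\phi_{p+j}+\big(q-(j+1)m\big)\phi_p=0,\qquad p,q\geq2,\quad p+q=m-j.
$$
Both brackets are negative. Hence no $\phi_p$ vanishes, and any two of $\phi_2,\phi_3,\phi_4$ have a negative ratio. This is impossible.

Let $m=5$. Then $c=3$, and $\uB$ has order 5 on all nearby curves. So the canonical $B$ is a function on an open set of jets of parametrized curves. Each of its coefficients therefore satisfies an identity \eqref{eqPhi}, in which $Q$ describes the effect of reparametrization. If all these $Q$ vanish, then $\Lambda_\beta\cdot B$ has the form \eqref{eqLie} for every $\beta$.

Modulo operators \eqref{eqLie} we can write $B=\partial^2\wedge\partial^3+1\wedge\ell$, where $\ell$ is unique modulo operators of order at most 2. Taking $\beta=1,\lambda$ gives $\ell=\ell_5\partial^5$ with $\ell_5$ constant. A direct computation yields
$$
\Lambda_\beta\cdot(\partial^2\wedge\partial^3)=\partial\wedge(9\beta''\partial^3-14\beta'''\partial^2)+1\wedge(5\beta'''\partial^3-5\beta''''\partial^2).
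$$
This contributes $45\beta''\partial^4-20\beta'''\partial^3$ to the variation of $\ell$. The term $1\wedge\ell$ contributes $\ell_5(15\beta''\partial^4+40\beta'''\partial^3)$. The sum cannot vanish for all $\beta$, since this would require both $\ell_5=-3$ and $\ell_5=\frac12$.
\end{proof}

\section{Rigidity and finite-dimensional moduli}\label{secRig}

A $GL(2)$-structure has a canonical connection, obtained by normalizing the torsion \cite[Theorem 5.1]{K2}. Let $\kappa_N$ be the list of components, in an adapted frame, of its torsion, its curvature, and their covariant derivatives up to order $N$. This list depends on the $(N+2)$-jet of $\theta$, and it determines the $N$-jet of the structure in normal coordinates.

Let $h_{n,i}(N)$ be the dimension of the Zariski closure of the set of values of $\kappa_N$ at non-ODE points of smooth $i$-integrable structures in dimension $n$. As usual, dependence on $s$ functions of $d$ variables means growth like $sN^d/d!$.

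\begin{theorem}\label{thmMain}
Let $2\leq i\leq n-3$, and let $s_i$ be given by \eqref{eqS}. There is a constant $C$, depending only on $n$, such that
$$
h_{n,i}(N)\leq s_iN+C\qquad\text{for all } N.
$$
\end{theorem}

The proof counts the variations of a generic solution. Apart from finitely many parameters, a variation leaves $\Delta$ unchanged and only moves the curves. Such motions satisfy a first-order system, and we shall count its characteristic covectors using Proposition \ref{propSheaf}.

\subsection*{A generic solution}
Let $\mathcal R$ be the ring of differential polynomials over $\Q$ in the entries of a coframe on $\R^n$, with the determinant inverted. Let $\mathcal I\subset\mathcal R$ consist of the elements that vanish at all non-ODE points of all smooth $i$-integrable coframes. This is a radical differential ideal. By the Ritt--Raudenbush theorem \cite{Ko} it has finitely many minimal primes, and they are differential ideals. None of them contains all the equations $(I_2)$. Otherwise an element outside that prime, but inside all the others, would vanish at every non-ODE point.

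Fix a minimal prime $\fp$, and let $K$ be the fraction field of $\mathcal R/\fp$. It suffices to prove that, in $K$,
\begin{equation}\label{eqGoal}
\operatorname{trdeg}_\Q\Q(\kappa_N)\leq s_iN+C.
\end{equation}
Let $c$ be the least integer $\geq2$ for which $(I_c)$ holds in $K$. Then $3\leq c\leq n-i$.

Seidenberg's theorem \cite{Se} embeds every finitely generated differential field over $\Q$, with $n$ commuting derivations, in the field of meromorphic functions on a domain in $\C^n$. We apply it to $K$. Since $K$ is countable, we can choose the origin $x=0$ so that every nonzero element of $K$ is holomorphic and nonzero there. Evaluation at $0$ then embeds $K$ in $\C$, and we obtain a germ of a holomorphic structure satisfying $(I_c)$ but not $(I_{c-1})$. Choose $\lambda_0\in\C$ transcendental over $K$. The field $\F=K(\lambda)$ is then contained in $\widehat\OO=\C[[x,\lambda-\lambda_0]]$.

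A \emph{variation} is a formal $V$-valued 1-form $\dot\theta$ such that $\theta+\varepsilon\dot\theta$ annihilates $\fp$ modulo $\varepsilon^2$. The variations form a vector space $\mathcal V$. Each of them defines a derivation $g\mapsto\dot g$ from $K$ to $\C[[x]]$, which we extend to $\F$ by $\dot\lambda=0$. Conversely, a derivation $\delta\colon K\to\C$ defines the variation $\dot g=\sum_J\delta(\partial_x^Jg)\,x^J/J!$. Therefore
\begin{equation}\label{eqTr}
\operatorname{trdeg}_\Q\Q(\kappa_N)=\dim\{\dot\kappa_N(0)\mid\dot\theta\in\mathcal V\}.
\end{equation}

Formal vector fields on $M$ and formal $\gl(2)$-valued functions give \emph{trivial} variations. These do belong to $\mathcal V$. Indeed, the polynomial ones with rational coefficients define derivations of $\mathcal R[x]$ that preserve $\mathcal I[x]$, and hence its minimal primes. The others are limits of their linear combinations. Trivial variations contribute at most $n+4$ to \eqref{eqTr}.

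Apply Section \ref{secCan} to the fibres of $P$. We express $\uB$ and $t$ in the trivialization $\theta$, so they are holomorphic on each whole fibre. The canonical objects are expressed in the trivialization $t\theta$. Let $\mathcal G$ be the finite set of coefficients of the canonical $B$, of $Q$ and of $Q_1$.

The elements of $\mathcal G$, the coefficients of $\uB$ and the canonical $\beta_a$ all belong to $\F$. To see this, note that they are computed by differentiations and field operations after a choice of first integrals of $F$ and of a reference pair, and that they do not depend on this choice. By the formal Frobenius theorem, the choice can be made in Taylor series at the generic point, with coefficients in $\F$. The same computation modulo $\varepsilon^2$ shows that their first variations are given by $g\mapsto\dot g$.

\subsection*{Variations of the distribution}
Let $\mathcal D$ be the Noetherian ring of differential operators in $(x,\lambda)$ with coefficients in $\F$. Taylor's formula gives $\widehat\OO=\Hom_\F(\mathcal D,\C)$, so $\Hom_{\mathcal D}(\,\cdot\,,\widehat\OO)=\Hom_\F(\,\cdot\,,\C)$. We use two consequences for linear systems over $\F$. First, an inhomogeneous system is solvable in $\widehat\OO$ if its compatibility conditions hold. Second, differential expressions which are $\F$-independent modulo a homogeneous system take arbitrary values at the base point on its formal solutions.

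A variation $\dot\theta$ induces a variation $\dot W$ of the distribution $W$. For a formal vector field $\xi$ on $P$, let $\mathcal K\xi$ be the variation of $W$ under pullback by $\mathrm{id}+\varepsilon\xi$. In the frame $\partial_\lambda,e_p$ the operator $\mathcal K$ is a matrix over $\mathcal D$.

\begin{lemma}\label{lemFix}
There are a subspace $\mathcal V_0\subset\mathcal V$ of finite codimension and holomorphic germs $f_1,\ldots,f_r$ at $(0,\lambda_0)$ with the following properties. The functions $f_j(0,\cdot)$ are linearly independent modulo $V$. Every $\dot\theta\in\mathcal V_0$, after subtracting a trivial variation, satisfies
\begin{equation}\label{eqXi}
\dot W=\mathcal K\xi,\qquad\theta(\xi)\in\textstyle\sum_j\C[[x]]f_j
\end{equation}
for some formal vector field $\xi$.
\end{lemma}
\begin{proof}
Choose $N_1$ so that the compatibility conditions of $\mathcal K$ of order at most $N_1$ generate all the others. Let $\mathcal C$ be a column formed by an $\F$-basis of them, and put $o=\mathcal C\dot W$. After clearing denominators in $\mathcal C$, the entries of $o$ are polynomials in $\lambda$ over $\C[[x]]$. Their degrees are bounded by some $d_0$ independent of $\dot\theta$.

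The field $\varphi=e_k-T^{c-1}_{kc}\partial_\lambda$ preserves $W$. Varying this identity shows that the Lie derivative $\mathcal L_\varphi\dot W$ lies in the image of $\mathcal K$. Also $\mathcal L_\varphi\mathcal K\xi=\mathcal K[\varphi,\xi]$. So the rows of $\varphi\circ\mathcal C-\mathcal C\circ\mathcal L_\varphi$ are compatibility conditions, and their order is at most $N_1$. It follows that $\varphi(o)=Ao$ for a matrix $A$ over $\F$.

Suppose that $o\neq0$, and let $o_d$ be its term of lowest degree $d$ in $x$. The last equation shows that $o_d(\cdot,\lambda)$ is constant in the direction $e_k(0,\lambda)\in V$. These directions form the subbundle $\OO(-k)\subset V\otimes\OO$, with quotient $\OO(1)^k$. So the entries of $o_d$ are sections of $S^d(\OO(-1)^k)\otimes\OO(d_0)$, and $d\leq d_0$. Hence the map $\dot\theta\mapsto o$ has finite rank. Let $\mathcal V_0$ be its kernel. On $\mathcal V_0$ the equation $\mathcal K\xi=\dot W$ is solvable.

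A solution of $\mathcal K\xi=0$ projects to a formal symmetry of $\Delta$, and $\theta(\xi)$ depends only on the projection. Near our base point, the derived flag of $\Delta$ has constant ranks $(2,3,5,\ldots)$. The graded algebra of formal symmetries embeds in the Tanaka prolongation of the symbol of $\Delta$, which is finite-dimensional for such growth; see \cite[Theorem 11.1, Corollary 2]{T} and \cite[Theorem 2 and Section 4]{Kr}. Thus the expressions $\partial^j\theta(\xi)$, $j\geq0$, are $\F$-dependent modulo the system $\mathcal K\xi=0$. In other words, there is an operator identity $\mathcal P(\theta(\xi))=\mathcal B\mathcal K\xi$, with $\mathcal P\in\F[\partial]$ monic and $\mathcal B$ a row over $\mathcal D$.

All the functions $\mathcal B\dot W$ have a common denominator and numerators of bounded degree in $\lambda$. Hence one monic operator in $\F[\partial]$ annihilates $V$ and all $\theta(\xi)$ with $\mathcal K\xi=\dot W$, $\dot\theta\in\mathcal V_0$. Complete $1,\lambda,\ldots,\lambda^k$ to a fundamental system of its solutions by $f_1,\ldots,f_r$. The polynomial part of $\theta(\xi)$ is a formal vector field on $M$, and we subtract the corresponding trivial variation.
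\end{proof}

Let $(\dot\theta,\xi)$ satisfy \eqref{eqXi} and put $u=\theta(\xi)$. Then $\Gamma\circ(\mathrm{id}+\varepsilon\xi)$ is a family of integral curves of the fixed distribution $\Delta$, with parameters $(x,\varepsilon)$ and with $u_\varepsilon=u$. We trivialize $L$ by $\theta+\varepsilon\dot\theta$ and fix a reference pair. Write $X=\alpha+\beta\partial$ for $X_\varepsilon$, and write $\langle u\rangle$ for any fixed linear differential operator in $\lambda$ alone, applied to $u$. For constant vector fields $v$ and for $g\in\mathcal G$ we have
\begin{equation}\label{eqLin}
\dot\theta(v)=X\theta(v)+v(u)+\langle u\rangle,\qquad\dot{\uB}=X\cdot\uB+\langle u\rangle,\qquad\dot g=Q_g(\beta)+\langle u\rangle.
\end{equation}
The first two identities are \eqref{eqB} and \eqref{eqVarB}. The third holds, with fixed operators $Q_g$, because $g$ is a function of a jet of the parametrized curve. Since $\beta$ differs from its canonical value by $\langle u\rangle$, we can take $Q_\Phi=Q$.

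Let $U$ be the span of the $f_j(0,\cdot)$. Write the elements of $\mathcal G$ and the coefficients of $\uB$ as reduced fractions in $\lambda$ with monic denominators. Let $K_1\subset K$ be the field generated by the coefficients of these fractions. Define $\fa\subset\Hom(V,U)$ as the space of those $\rho$ for which there are an operator $X=\alpha+\beta\partial$ over $\C[[\lambda-\lambda_0]]$ and a derivation $D\colon K_1\to\C$ such that, at $x=0$,
\begin{equation}\label{eqSym}
\rho(v)+Xv\in V\quad(v\in V),\qquad D\uB=X\cdot\uB,\qquad Dg=Q_g(\beta)\quad(g\in\mathcal G).
\end{equation}
We extend $D$ to the algebraic closure $\overline K_1\subset\C$ and put $D\lambda=0$. Constant trivial variations give solutions with $\rho=0$ and any $X\in\gl(2)$. Let $\fa_d$ be the space of homogeneous maps $V\to U$ of degree $d$ whose derivatives of order $d-1$ all lie in $\fa$.

\begin{lemma}\label{lemLead}
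Suppose that $u$ vanishes to order $d\geq1$ in $x$. Then $\dot\theta$ agrees with a trivial variation modulo terms of degree at least $d-1$, and the term of degree $d$ of $u$ lies in $\fa_d$.
\end{lemma}
\begin{proof}
By \eqref{eqLin}, $\dot\theta=X\theta$ in degrees less than $d-1$. In these degrees $X$ thus preserves $V$, and so takes values in $\gl(2)$. Subtract the corresponding trivial variation. This changes $\xi$ by a multiple of $\partial_\lambda$ and does not change $u$. Now $\dot\theta$ and $X$ vanish to order $d-1$. By \eqref{eqLin}, so do $\dot{\uB}$ and $\dot g$, and hence the variations of all elements of $K_1$. Taking the coefficient of a monomial of degree $d-1$ therefore defines a derivation $D$ of $K_1$. The same coefficient of \eqref{eqLin} is \eqref{eqSym}.
\end{proof}

\subsection*{Characteristic covectors}
We work at $x=0$. Note that $t(\infty)\neq0$. Indeed, a zero at $\infty$ would keep its multiplicity under every variation, but $\dot t=X\cdot t$ lowers it for a suitable $X\in\gl(2)$. Call a root $\mu$ of $t$ \emph{free} if \eqref{eqSym} has a solution with $X=1/(\lambda-\mu)$.

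Let $\mu$ be free, with multiplicity $e$, and write $t=(\lambda-\mu)^et_1$. For the corresponding derivation $D_\mu$, formula \eqref{eqT} gives $D_\mu t=-t/(\lambda-\mu)$. So $D_\mu\mu=1/e$ and $D_\mu t_1=0$. Since $\beta=0$, the derivation $D_\mu$ also kills $\mathcal G$. If a derivation kills a nonzero rational function, it kills its zeros and poles. Thus
\begin{equation}\label{eqFree}
\text{a nonzero } g\in\overline K_1(\lambda) \text{ with } D_\mu g=0 \text{ has neither a zero nor a pole at }\mu.
\end{equation}
In particular, $Q$ has regular coefficients at $\mu$, and its leading coefficient does not vanish there. Consequently a rational function $\beta$ is regular at $\mu$ whenever $Q(\beta)$ is.

\begin{lemma}\label{lemChar}
For large $d$, the dimension of $\fa_d$ equals the number $\nu$ of free roots.
\end{lemma}
\begin{proof}
The graded module $\bigoplus_d\fa_d^*$ defines a coherent sheaf on the projective space of covectors. Its projectivization is the scheme-theoretic intersection of $\PP(\fa)$ with the variety of rank-one maps. So it suffices to show that this intersection consists of $\nu$ reduced points.

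Let $\rho=\eta\otimes f\in\fa$ be nonzero. If $v$ has a double root at $\lambda$, then $(Xv)(\lambda)=0$. Hence, for a fixed endomorphism $E$ of $V$ and all such $v$,
\begin{equation}\label{eqRank}
\eta(v)f(\lambda)=(Ev)(\lambda).
\end{equation}
It follows that $f$ is rational, and so is $X$. Since $f\notin V$, it has a pole $\mu$ as a section of $\OO(k)$. By \eqref{eqRank}, $\eta$ annihilates the polynomials with a double root at $\mu$. As $k\geq3$, there is only one such point.

Use an affine parameter centred at $\mu$, so that $\eta(v)=av(0)+bv'(0)$. Put $v(z)=(z-\lambda)^2$ in \eqref{eqRank}. We see that the pole of $f$ is simple if $b\neq0$, and at most double if $b=0$. Since $Xv+\eta(v)f$ is regular, the polar part of $X$ is a nonzero multiple of one of
$$
\lambda^{-1}(\partial+a_1),\qquad\lambda^{-1}(\partial+a_1)-\lambda^{-2},\qquad\lambda^{-1},
$$
where $a_1$ is a constant. Let $e\geq0$ be the order of $t$ at $\mu$. By \eqref{eqT}, in the first two cases $(X\cdot t)/t$ has a double pole, with coefficient proportional to $e+m$ or $e+m+1$. But $Dt/t$ has only simple poles, and they are roots of $t$. So the third case occurs and $t(\mu)=0$. After rescaling and subtracting an element of $\gl(2)$, we have $X=1/(\lambda-\mu)$ in the original parameter. Thus $\mu$ is free. Conversely, a free root determines exactly one such $\rho$, of rank one, because $U\cap V=0$.

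To prove reducedness, let $\rho_1=\eta_1\otimes f+\eta\otimes\tilde f\in\fa$, with associated $X_1=\alpha_1+\beta_1\partial$ and $D_1$. Evaluating on polynomials with a double root shows, as before, that $\tilde f$ and $X_1$ are rational with no pole except $\mu$. By \eqref{eqFree}, $\Phi$ is regular at $\mu$, and hence so is $Q(\beta_1)=D_1\Phi$. Thus $\beta_1$ is regular. The equation $D_1t=X_1\cdot t$ then shows that $\alpha_1$ has at most a simple pole. So $X_1$ is a multiple of $X$ modulo $\gl(2)$, and $\rho_1$ is a multiple of $\rho$.
\end{proof}

\begin{lemma}\label{lemMult}
A free root has multiplicity $e\geq c$. Moreover, $k+\nu c\leq2c+4$.
\end{lemma}
\begin{proof}
For constant vector fields $v_1,v_2$ put $u_j=t\theta(v_j)$, and let $\beta_j$ be the corresponding canonical coefficients. By \eqref{eqPhi} and \eqref{eqFree}, the function $Q(\beta_j)=v_j(\Phi)-Q_1(u_j)$ is regular at $\mu$. Hence so is $\beta_j$. Identity \eqref{eqB} for the canonical operator reads
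$$
B(u_1,u_2)=v_1(u_2)-v_2(u_1)-\Lambda_{\beta_1}u_2+\Lambda_{\beta_2}u_1.
$$
The $u_j$ are divisible by $t$, whose roots have constant multiplicities near $x=0$. So the right-hand side vanishes to order $e-1$ at $\mu$. If $e=1$ and both polynomials $\theta(v_j)$ vanish at $\mu$, the right-hand side vanishes at $\mu$ as well.

Let $B^\flat$ be $B$ written in the trivialization $(\lambda-\mu)^e\theta=t\theta/t_1$, and put $e_1=\max(e,2)$. We have shown that
$$
(B^\flat)^j_{pq}(\mu)=0\qquad\text{for } j\leq e_1-2,\quad e_1\leq p,q\leq k+e.
$$
The coefficients of $B^\flat$ are killed by $D_\mu$. By \eqref{eqFree} they are regular at $\mu$, and the displayed functions vanish identically. If $e<c$, then $e_1\leq c-1$, and Lemma \ref{lemRec}(1) gives $(B^\flat)^j_{c-1,c}=0$ for $j\leq c-3$. By Lemmas \ref{lemRec}(3) and \ref{lemB}, condition $(I_{c-1})$ then holds in $K$. This contradicts the choice of $c$.

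Let $\mu_1,\ldots,\mu_\nu$ be the free roots, with multiplicities $e(\mu_j)$, and put $\widetilde L=\OO(k)\big(\sum e(\mu_j)\mu_j\big)$. Near a free root, $(\lambda-\mu)^e\theta$ is a holomorphic trivialization of $\widetilde L$, and $B^\flat$ is regular. So $\uB$ is a nonzero global holomorphic section of $\A_c/\A_2$ for $\widetilde L$. Proposition \ref{propSheaf} gives $k+\nu c\leq\deg\widetilde L\leq2c+4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Filter the pairs $(\dot\theta,\xi)$ satisfying \eqref{eqXi} by the order of vanishing of $u$ in $x$. By Lemma \ref{lemLead}, the graded piece of order $d\geq1$ embeds in $\fa_d$. If the order is at least $N+4$, then $\dot\kappa_N(0)$ comes from a trivial variation. By Lemmas \ref{lemFix} and \ref{lemChar}, the dimension in \eqref{eqTr} is thus at most
$$
\operatorname{codim}\mathcal V_0+(n+4)+\dim U+\sum_{d=1}^{N+3}\dim\fa_d\leq\nu N+C.
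$$
Since $k\geq i+c-1$, Lemma \ref{lemMult} gives $(\nu-1)c\leq5-i$. As $c\geq3$, we get $\nu\leq s_i$. This proves \eqref{eqGoal}.
\end{proof}

\subsection*{Analyticity and sharpness}
For $i\geq6$ the bound has the following consequence. It applies to all half-integrable structures in dimensions $n\geq12$.

\begin{theorem}\label{thmFinite}
Let $6\leq i<n$. A manifold with a smooth $i$-integrable $GL(2)$-structure has open subsets $M_1$ and $M_2$, with dense union, such that:
\begin{enumerate}
\item on $M_1$ the structure is of ODE type;
\item near each point of $M_2$ it is real-analytic in suitable coordinates;
\item its germ at a point of $M_2$ is determined by a point of one of finitely many real algebraic varieties, which depend only on $n$.
\end{enumerate}
Moreover, there is $N_0=N_0(n)$ such that two germs as in (3) are isomorphic whenever their $\kappa_{N_0}$ agree in some adapted frames.
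\end{theorem}
\begin{proof}
Let $M_1$ be the interior of the set where $(I_2)$ holds. It remains to treat structures with only non-ODE points.

Let $\mathcal S$ be the polynomial ring over $\Q$ in the components of all the $\kappa_N$. The standard horizontal and vertical fields on the adapted frame bundle act on $\mathcal S$ by derivations $E_a$. To a class of such structures associate the ideal $\mathcal J\subset\mathcal S$ of relations that hold identically on all its members. It is the preimage of a radical differential ideal of $\mathcal R$. So these ideals satisfy the ascending chain condition, and each has finitely many minimal primes $\fq$. The primes are stable under the $E_a$.

By \eqref{eqGoal}, $\mathcal S/\fq$ has finite transcendence degree. Choose $N$ such that $\kappa_{N+1}$ is algebraic over $\Q(\kappa_N)$ modulo $\fq$. Then $\Q(\kappa_{N+1})$ is stable under the $E_a$. Hence, for some $f\notin\fq$, the ring $(\mathcal S/\fq)[1/f]$ is the coordinate ring of a smooth affine variety $Z_\fq$. The $E_a$ are algebraic vector fields on $Z_\fq$ and satisfy the Ricci and Bianchi identities.

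These identities are the compatibility conditions in Cartan's generalization of Lie's third theorem \cite[Appendix A]{B2}. By that theorem, each real point of $Z_\fq$ is realized by an analytic solution of the structure equations, and every smooth solution through that point is locally isomorphic to it.

Now take a member of the class. On a dense open set, some $\fq$ vanishes identically near each point, and either $f\neq0$ in some frame or $f$ vanishes identically nearby. In the first case the germ is analytic and is determined by a point of $Z_\fq$. In the second case it belongs to the subclass on which $\fq$ and $f$ vanish, whose ideal is strictly larger than $\mathcal J$. Noetherian induction gives (2) and (3).

Finally, in a product of two of the resulting varieties, the equality of $\kappa_N$ defines a decreasing sequence of closed subsets. All these sequences stabilize at some $N_0$. Analytic structures with the same $\kappa_N$ for all $N$ are locally isomorphic.
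\end{proof}

The restriction $i\geq6$ cannot be relaxed.

\begin{proposition}\label{propSharp}
For $2\leq i\leq5$ and $n=i+3$ we have $h_{n,i}(N)=s_iN+O(1)$. In particular, the half-integrable structures in dimensions 6 and 8 which are not of ODE type depend on exactly one function of one variable.
\end{proposition}
\begin{proof}
Let $M^{11}$ be the $G_2$-homogeneous example of Section \ref{secAlg}. It is a family of regular integral curves of a $(2,3,5)$-distribution $(Y,\Delta)$. Let $\Sigma\subset M^{11}$ be an $\alpha$-submanifold of codimension $e\in\{3,4,5\}$. Then $\theta|_\Sigma=(\lambda-\mu)^e\theta_\Sigma$ for a function $\mu$ and an $\mathcal H_{10-e}$-valued coframe $\theta_\Sigma$. By the discussion after Theorem \ref{thmTw}, this is an $(8-e)$-integrable structure in dimension $11-e$ with only non-ODE points. By Proposition \ref{propInt} with $c=e$, the submanifolds $\Sigma$ correspond to integral curves of a rank-2 distribution. So their $N$-jets depend on $N+O(1)$ parameters.

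For $i=2$, let $\Sigma$ be the intersection of two $\alpha$-submanifolds of codimension 3 with roots $\mu_1\neq\mu_2$. It carries a 2-integrable structure in dimension 5. The two integral curves are recovered from $\Sigma$ as the images of $x\mapsto\Gamma(x,\mu_j(x))$. So the $N$-jets of these $\Sigma$ depend on $2N+O(1)$ parameters.

Suppose that two submanifolds of the same kind have equal $\kappa_N$. Their structures are then isomorphic to order $N$. The isomorphism induces a symmetry of $(Y,\Delta)$ to order $N-O(1)$, which carries one family of curves to the other to that order. By Cartan's canonical coframe for $(2,3,5)$-distributions \cite{C}, such jets of symmetries depend on a bounded number of parameters, after a further bounded loss of order. A curve of the family $M^{11}$ is locally determined by a jet of fixed order. Thus $\kappa_N$ and a bounded number of parameters determine the jet of $\Sigma$ of order $N-O(1)$. This gives $h_{n,i}(N)\geq s_iN-O(1)$.

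The upper bounds are given by Theorem \ref{thmMain}. For $n=8$ note that 5-integrable structures are half-integrable.
\end{proof}

\end{document}
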